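# MODELING OF DATA WITH GAPS BY ONE FACTOR: GLOBAL GUARANTEES FOR LINES AND MONOTONE CURVES

Claude

*Autonomous unpublished manuscript*

Polynomial-time methods are constructed that fit one factor to a table with arbitrarily located gaps. Their least-squares error is provably within a logarithmic factor of the best, with no assumption of randomness or incoherence.

Three versions of the model are considered:

1) a line through the origin: the approximation ratio is $O(L+\sqrt{\ln(n+d)})$ for an $n\times d$ table, where $L$ is the logarithm of the ratio of the largest entry (of the table or the competing model) to that model's root mean square error;

2) a line with an offset: no polylogarithmic ratio is attainable, under a standard complexity assumption;

3) a monotone curve with prescribed directions: the ratio is $O(\ln N\ln\ln N)$ for $N$ known cells.

For the first model it is also shown that:

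1) the dependence on $L$ is optimal up to a factor $\ln^2L$, under the Unique Games Conjecture;

2) the global minimum is found whenever an optimal model reproduces at least half of every known value;

3) for weights between $1/W$ and $1$ the ratio is $O(\ln(2ndW))$, in place of the ratio $W$ of the ordinary singular expansion.

**Introduction**

Gorban, Rossiev and Wunsch [1] model a table with gaps by lines and curves, constructed one after another. Each is found by alternating minimization of the squared error on the known cells; for lines the iteration goes back at least to [2]. The error decreases at every step, but nothing relates its limit to the global minimum.

Gillis and Glineur [3] proved that this minimization is NP-hard already for a line through the origin, both with gaps and with positive weights. Later guarantees restrict the problem or relax it. Relative error is attained when the matrix of weights has small rank, either in time exponential in that rank [4] or by a model that is no longer of low rank [7]. Other methods increase the rank and incur an additive error proportional to the squared norm of the data [5, 6].

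The closest work concerns rank one. Least squares in logarithmic variables [8, 9] and semidefinite relaxations [11] give stability bounds that depend on the pattern of gaps. Aswani [10] minimizes a divergence that is convex in the logarithms of the factors. He compares it with the squared error up to additive terms and factors polynomial in the range of the entries. Monotone curves have been studied statistically, with independent noise [12, 13].

I know of no earlier polynomial-time method that approximates the least-squares error itself within a subpolynomial factor for arbitrary gaps.

The logarithmic variables below are borrowed from [8–10]. What is added is a convex function that *coincides* with the squared error unless the model is less than half the datum, an analysis that loses only the logarithm of the range, and a nearly matching lower bound. The last two results support the passage from lines to curves proposed in [1]: monotone curves turn out to be far easier to fit than the straight lines they contain.

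**Statement of the Problem**

Let $A=(a_{ij})$ be a rational $n\times d$ table with rational weights $w_{ij}\ge0$. A gap has weight $0$, and a known cell has weight $1$ unless stated otherwise. No row or column is empty. For a model $Z=(z_{ij})$ put

$$\Phi(Z)=\sum_{i,j}w_{ij}(a_{ij}-z_{ij})^2,\qquad N=\sum_{i,j}w_{ij}.$$

It is required to make $\Phi$ nearly minimal over one of the following classes:

1. Lines through the origin, $z_{ij}=x_iy_j$.

2. Lines with an offset, $z_{ij}=x_iy_j+b_j$.

3. Curves, $z_{ij}=f_j(t_i)$, with monotone coordinates $f_j$.

The first two are the linear problems of [1, §§1.1, 1.3]. In each case $Z$ fills the gaps and supplies the repaired table.

Let $B$ be the largest modulus of a known datum or an entry of $Z$, including the entries in the gaps. For $\Phi(Z)>0$ define

$$L(Z)=\ln(1+B/\sigma),\qquad \sigma=\sqrt{\Phi(Z)/N}.$$

This is essentially the peak signal-to-noise ratio of the model on a logarithmic scale. It is $O(\ln(nd))$ whenever $B/\sigma$ is polynomially bounded. The algorithms do not need to know it.

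Two published algorithms are used.

- For a graph with $k$ vertices and weighted edges, Min UnCut asks for a bipartition with the least weight of uncut edges. It has a randomized polynomial-time $O(\sqrt{\ln k})$-approximation [14].
- For a weighted digraph, the feedback arc set problem asks for an order of the vertices with the least weight of backward arcs. It has a polynomial-time $O(\ln k\ln\ln k)$-approximation [22].

Guarantees that use the first algorithm hold with probability at least $0.99$.

# 1. The Linear Model

## 1.1. The First Term of the Singular Expansion

**Theorem 1.** *For arbitrary weights and $\varepsilon>0$, a matrix $\hat Z=(\hat x_i\hat y_j)$ with the following properties is found in time polynomial in the input length and $\ln(1/\varepsilon)$. Here $Z$ is any matrix of rank at most one, and $\alpha=O(\sqrt{\ln(n+d)})$.*

*(a) If $\Phi(Z)>0$, then*

$$\Phi(\hat Z)\le\big(4+8L(Z)+8\alpha\big)\Phi(Z)+\varepsilon .$$

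*For a nonnegative table the factor is $2+4L(Z)$.*

*(b) If $z_{ij}/a_{ij}\ge1/2$ in every known nonzero cell, then $\Phi(\hat Z)\le\Phi(Z)+\varepsilon$.*

*(c) If all weights lie in $[1/W,1]$, then $\Phi(\hat Z)\le O(\ln(2ndW))\,\Phi(Z)+\varepsilon$.*

The term $\varepsilon$ is unavoidable, since the infimum can be zero without being attained [3]. The algorithm finds the moduli and the signs of $\hat Z$ separately.

## 1.2. The Moduli: A Convex Majorant

Put $c_{ij}=|a_{ij}|$. For $c\ge0$ and $m>0$ define

$$\psi(c,m)=\begin{cases}(c-m)^2,& m\ge c/2,\\[2pt] \dfrac{c^2}{4}+\dfrac{c^2}{2}\ln\dfrac{c}{2m},& m<c/2.\end{cases}\tag{1.1}$$

With respect to $\ln m$, the function $(c-m)^2$ has second derivative $2m(2m-c)$. It is therefore convex for $m\ge c/2$ and concave below that point. The second line of (1.1) is its tangent at $m=c/2$. Hence $\psi$ is convex in $\ln m$, and $\psi\ge(c-m)^2$.

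For a matrix $m=(m_{ij})$ put

$$\Phi_+(m)=\sum w_{ij}(c_{ij}-m_{ij})^2,\qquad \Psi(m)=\sum w_{ij}\psi(c_{ij},m_{ij}).$$

For $m_{ij}=e^{u_i-v_j}$ the functional $\Psi$ is convex in $(u,v)$.

**Lemma 1.** *The infimum of $\Psi$ over positive rank-one matrices can be approached within $\delta$ in time polynomial in the input length and $\ln(1/\delta)$.*

*Proof.* Choose a polynomially bounded $G$ such that:

- $e^{-G}$ is below every positive known $c_{ij}$;
- $Ne^{-2G}\le\delta/2$;
- any known cell with $u_i-v_j\ge G$ contributes more than the value of $\Psi$ at $u=v=0$.

Take a point no worse than $u=v=0$, and mark all $u_i,v_j$ on a line. Whenever two consecutive marks are more than $G$ apart, shift the upper group down until that distance is $G$.

An affected known cell has $v_j$ in the upper group, so $m_{ij}$ increases but stays at most $e^{-G}$. If $c_{ij}>0$, its contribution decreases. The affected cells with $c_{ij}=0$ finally contribute at most $\delta/2$ in total.

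After a common shift, it thus suffices to minimize over $[0,(n+d)G]^{n+d}$. There the logarithm of the Lipschitz constant of $\Psi$ is polynomially bounded. The ellipsoid method [15] and rounding of the factors to rationals complete the computation. ∎

Let $\hat m$ be the result for $\delta=\varepsilon/4$.

A competing model may have zero or very small entries, where $\Psi$ is large. These entries can be raised without increasing the rank.

**Lemma 2.** *Let $Z$ be nonnegative, of rank at most one, with entries at most $B$. For every $\sigma>0$ there is a positive rank-one $Z'$ with*

$$z_{ij}\le z'_{ij}\le\max(z_{ij},\sigma),\qquad z'_{ij}\ge\frac{\sigma^2}{B+\sigma}.\tag{1.2}$$

*Consequently, for every $c\ge0$,*

$$(c-z'_{ij})^2\le(c-z_{ij})^2+\sigma^2.\tag{1.3}$$

*Proof.* Write $z_{ij}=x_iy_j$ with $0\le x_i,y_j\le\sqrt B$. Raise every $x_i$ and $y_j$ that is smaller than $\sigma/\sqrt{B+\sigma}$ to that value. All new coordinates $x_i',y_j'$ are at most $\sqrt{B+\sigma}$, so every altered product is at most $\sigma$. This gives (1.2).

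If $z'_{ij}\le c$, the error does not increase. If $z'_{ij}>c$ and the entry was altered, the error is at most $\sigma^2$. ∎

## 1.3. The Signs

For signs $s_i,s'_j=\pm1$, let $U$ be the sum of $w_{ij}a_{ij}^2$ over the cells with $s_is'_ja_{ij}<0$.

Minimizing $U$ is a Min UnCut problem on the rows and columns. A negative datum gives an edge and a positive datum gives a path of two edges, each of weight $w_{ij}a_{ij}^2$. Let $\hat s,\hat s'$ be an $\alpha$-approximate solution, with value $\hat U$. For a nonnegative table take all signs positive. The output is

$$\hat z_{ij}=\hat s_i\hat s'_j\,\hat m_{ij}.$$

Let $Z$ be any model whose nonzero entries have signs of the form $s_is'_j$. It pays at least $w_{ij}a_{ij}^2$ in every cell counted by $U$, so $\hat U\le\alpha\Phi(Z)$. In a cell with the wrong sign the output pays $(c+\hat m)^2\le8c^2+2(c-\hat m)^2$. Therefore

$$\Phi(\hat Z)\le2\Phi_+(\hat m)+8\alpha\Phi(Z),\qquad\text{and}\quad \Phi(\hat Z)=\Phi_+(\hat m)\ \text{ if }\hat U=0.\tag{1.4}$$

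## 1.4. Proof of Theorem 1

The matrix of moduli $|Z|$ satisfies $\Phi_+(|Z|)\le\Phi(Z)$.

**(a)** Apply Lemma 2 to $|Z|$, with $B$ and $\sigma$ as in the definition of $L=L(Z)$. Cells with $z'\ge c/2$ are bounded by (1.3).

In the other cells $|z|<c/2$, so $c^2/4\le(c-|z|)^2$. Also $c/z'\le(1+B/\sigma)^2$ by (1.2). Hence in these cells

$$\psi(c,z')\le(1+4L)(c-|z|)^2 .$$

Summation gives $\Psi(Z')\le(1+4L)\Phi(Z)+N\sigma^2=(2+4L)\Phi(Z)$. Since $\Phi_+(\hat m)\le\Psi(\hat m)\le\Psi(Z')+\delta$, the claim follows from (1.4).

**(b)** The signs of $Z$ give $U=0$, so $\hat U=0$. For every $\sigma>0$ all known cells have $z'\ge c/2$. Thus $\Psi(Z')\le\Phi(Z)+N\sigma^2$. Let $\sigma\to0$.

**(c)** Let $Z_*=(z_{ij})$ minimize $\Phi_+$ over nonnegative matrices of rank at most one, with value $\Phi_*\le\Phi(Z)$. The minimum is attained because all weights are positive. If $\Phi_*=0$, the argument of (b) gives $\Phi_+(\hat m)\le\delta$, and (1.4) applies. Otherwise put

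$$\sigma^2=\frac{\Phi_*}{nd},\qquad r=\frac{\Phi_+(\hat m)}{\Phi_*}\ge1,\qquad \rho=2\sqrt{rWnd}.$$

In every cell, $|\hat m_{ij}-z_{ij}|\le|\hat m_{ij}-c_{ij}|+|c_{ij}-z_{ij}|\le\rho\sigma$.

Apply Lemma 2 to $Z_*$, taking for $B$ its largest entry $z_{kl}$. Then

$$\hat m_{ij}\le9\rho^2z'_{ij}\quad\text{for all }i,j.\tag{1.5}$$

Indeed, if $B\le2\rho\sigma$, then $\hat m_{ij}\le3\rho\sigma$ and $z'_{ij}\ge\sigma/(3\rho)$.

If $B>2\rho\sigma$, then $\hat m_{kl}\ge B/2$, and

$$\hat m_{il}\le(1+\rho)x'_i\sqrt{B+\sigma},\qquad \hat m_{kj}\le(1+\rho)y'_j\sqrt{B+\sigma}.$$

Now (1.5) follows from $\hat m_{ij}=\hat m_{il}\hat m_{kj}/\hat m_{kl}$, since $1+\rho\le3\rho/2$ and $B+\sigma\le5B/4$.

The excess $\psi(c,m)-(c-m)^2$ is nonnegative and vanishes for $m\ge c/2$. Its derivative in $\ln m$ lies in $[-c^2/2,0]$. Comparing the excesses at $Z'$ and $\hat m$ in the inequality $\Psi(\hat m)\le\Psi(Z')+\delta$ gives

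$$\Phi_+(\hat m)\le\Phi_+(Z')+\delta+\ln(9\rho^2)\sum_{z'_{ij}<c_{ij}/2}\frac{w_{ij}c_{ij}^2}{2}\le2\Phi_*+\delta+2\Phi_*\ln(36rWnd).$$

As $2\ln r\le1+r/2$, this yields $\Phi_+(\hat m)\le\big(6+4\ln(36Wnd)\big)\Phi_*+2\delta$. Apply (1.4). ∎

## 1.5. Mechanical Interpretation

Each known cell is a link between the marks $u_i$ and $v_j$. Under the squared error, the pull of the link weakens once the model falls below half the datum. Links can thus tear, and different sets of torn links can give different local minima.

Under (1.1) the link yields plastically and keeps a constant pull. Lemma 2 shows that no link of a competing model need be stretched by more than $2L$.

# 2. The Limits of the Linear Model

## 2.1. Lines through the Origin

**Theorem 2.** *Assume the Unique Games Conjecture, and let $g$ be nondecreasing with $g(L)=o(L/\ln^2L)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm attains Theorem 1(a) with the factor $g(L(Z))$. This holds even for nonnegative tables with two known cells per column.*

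A proof of the conjecture has recently been announced [17]. The argument is related to the hardness of ordering problems [18, 19], and in particular to the use of jumps on all scales in [18].

### 2.1.1. An auxiliary labeling problem

Fix a large integer $T$ and put $\varphi(r)=1/(1+4^r)$. Variables take labels in $\{0,\dots,T\}$. An arc whose tail and head have labels $p,p'$ costs

$$C(p,p')=\varphi(p'-p)+\varphi(p)+\varphi(p')+\varphi(T-p)+\varphi(T-p')\le5.\tag{2.1}$$

The mean cost over the arcs is to be minimized.

In the basic semidefinite relaxation, each arc receives a distribution on pairs of labels, and each variable $v$ receives vectors $b_{v,p}$. The vectors of one variable are orthogonal and sum to a common unit vector. For an arc $(v,v')$, the product $\langle b_{v,p},b_{v',p'}\rangle$ must equal the probability of $(p,p')$. The relaxed value is the mean expected cost.

Raghavendra's theorem [16] states the following under the conjecture. If some instance has relaxed value at most $\kappa_1$ and true value at least $\kappa_2$, then for every $\eta>0$ it is NP-hard to distinguish true value at most $\kappa_1+\eta$ from true value at least $\kappa_2-\eta$.

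**Lemma 3.** *A directed cycle of suitable length $\ell=O(\ln T)$ has true value at least $1/(2\ell)$ and relaxed value $O(\ln T/T)$.*

*Proof.* Every labeling has an arc with $p'\le p$, which costs at least $1/2$. This proves the first claim.

*The distribution.* Put $q=T+1$ and $\xi=\lceil\log_2q\rceil+J$, where $\Pr(J=j)$ is proportional to $j^{-2}$ for $1\le j\le q$. Then $\mu=E\xi=O(\ln T)$.

On every arc let $p$ be uniform and $p'=p+\xi \bmod q$. The sum wraps around with probability at most $\mu/q$, and otherwise $\varphi(p'-p)\le q^{-2}$. Each of the other four terms of (2.1) has mean at most $1/q$. So the expected cost is $O(\ln T/T)$, and it remains to construct the vectors.

*Its Fourier coefficients.* Let $\theta\in(-\pi,\pi]$ run over the multiples of $2\pi/q$, and put $\lambda(\theta)=Ee^{i\theta\xi}$. Clearly $|1-\lambda|\le\mu|\theta|$. With an independent copy $J'$, keeping only $J'=1$,

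$$1-|\lambda|^2=E\big(1-\cos\theta(J-J')\big)\ge\frac{36}{\pi^4}\sum_{k=0}^{q-1}\frac{1-\cos\theta k}{(k+1)^2}.$$

For $\theta\ne0$, at least $\pi/(2|\theta|)$ integers $k$ satisfy $\pi/2\le k|\theta|\le3\pi/2$. Each has $k\le q-1$, $\cos\theta k\le0$ and $k+1\le5\pi/(2|\theta|)$. The sum is therefore at least $2|\theta|/(25\pi)$, and

$$|1-\lambda|\le K(1-|\lambda|)\quad\text{for some }K\ge1,\ K=O(\ln T).\tag{2.2}$$

*A polygon containing them.* Take $\ell=\lceil2\pi^2K\rceil$ and $\gamma=\pi/\ell$. The convex hull of the $\ell$-th roots of unity is defined by $\operatorname{Re}(ze^{-i\chi})\le\cos\gamma$, for all odd multiples $\chi$ of $\gamma$.

Write $\lambda=re^{i\omega}$ with $|\omega|\le\pi$. Then $\cos(\omega-\chi)\le\cos\gamma+\gamma|\omega|$. For $|\omega|\le\gamma$ this follows by comparison with $\cos(\gamma-|\omega|)$, and otherwise the right side is at least $1$. Moreover, by (2.2),

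$$r|\omega|\le\tfrac\pi2|r-\lambda|\le\pi|1-\lambda|\le\pi K(1-r).$$

Hence

$$\operatorname{Re}(\lambda e^{-i\chi})\le r\cos\gamma+\pi\gamma K(1-r)\le\cos\gamma,$$

because $\pi\gamma K\le1/2\le\cos\gamma$.

So for each $\theta$ there are probabilities $P_\theta(\zeta)$ on the $\ell$-th roots of unity with $\sum_\zeta P_\theta(\zeta)\zeta=\lambda(\theta)$. For $\theta=0$ all the mass is at $\zeta=1$.

*The vectors.* For $v\in\mathbb Z/\ell$ define a vector with coordinates indexed by $(\theta,\zeta)$:

$$b_{v,p}(\theta,\zeta)=q^{-1}\sqrt{P_\theta(\zeta)}\;\zeta^v e^{-i\theta p}.$$

The sum over $p$ is the coordinate vector $(\theta,\zeta)=(0,1)$, for every $v$. Fourier inversion gives

$$\langle b_{v,p'},b_{v,p}\rangle=\frac{\delta_{pp'}}q,\qquad \langle b_{v+1,p'},b_{v,p}\rangle=\frac1{q^2}\sum_\theta\lambda(\theta)e^{-i\theta(p'-p)}=\frac{\Pr(\xi\equiv p'-p)}q.$$

These products are real. Separating real and imaginary parts gives the required real vectors. ∎

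It is therefore NP-hard to distinguish value $O(\ln T/T)$ from value $\Omega(1/\ln T)$.

Weighted arcs can be replaced by repeated arcs with arbitrarily small loss, and their number $M$ can be taken as large as desired. Loops can be excluded: each costs at least $1/2$, so either their fraction already identifies the second case, or deleting them preserves both bounds.

### 2.1.2. Construction of the table

Take one row per variable, and two more rows $\bot$ and $\top$. Write $[i,k]$ for a column whose only known cells are $0$ in row $i$ and $1$ in row $k$. With $u_i=\log_2|x_i|$, its least error is

$$\frac{x_i^2}{x_i^2+x_k^2}=\varphi(u_k-u_i).$$

For every arc $(v,v')$ take the five columns

$$[v,v'],\quad[\bot,v],\quad[\bot,v'],\quad[v,\top],\quad[v',\top].$$

Add a sixth column with $1$ in row $\bot$ and $2^T$ in row $\top$. Thus $N=12M$.

Given labels $p_v$, put $x_v=2^{p_v}$, $x_\bot=1$, $x_\top=2^T$, and take the optimal $y_j$, all of which lie in $(0,1]$. Then $\Phi(Z)$ equals the total cost (2.1). Since $B=2^T$ and $\Phi(Z)\ge M\varphi(T)$, we have $L(Z)\le2T$.

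Conversely, take any $x,y$. By continuity assume all $x_i\ne0$, and normalize $|x_\bot|=1$. If $u_\top\ge T+1$, every sixth column costs at least

$$\frac{(2^Tx_\bot-x_\top)^2}{1+x_\top^2}\ge\frac18 .$$

Otherwise, let $p_v$ be the integer part of the point of $[0,T]$ nearest to $u_v$. There are two kinds of arcs.

- If $u_v,u_{v'}\in[0,T]$, every argument in (2.1) is at least the corresponding real argument minus $1$. As $\varphi(r-1)\le4\varphi(r)$, the arc costs at most four times the error of its columns.
- If one of $u_v,u_{v'}$ is outside $[0,T]$, one of the columns costs at least $\varphi(1)=1/5$, while the arc costs at most $5$.

So $\Phi\ge\min\{M/8,\ (\text{least total cost})/25\}$.

In the first case of the labeling problem, the supposed algorithm returns error at most $g(2T)\,O(M\ln T/T)+\varepsilon=o(M/\ln T)$. In the second, every model has error $\Omega(M/\ln T)$. A sufficiently large fixed $T$ distinguishes the cases. ∎

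## 2.2. Lines with an Offset

**Theorem 3.** *Let $\gamma>0$. Unless NP has quasi-polynomial-time algorithms, $\inf\Phi$ over the models $x_iy_j+b_j$ cannot be approximated in polynomial time within $2^{\ln^{1-\gamma}N}$. This remains true with three known cells per column, and when the competing model has all $y_j\ge0$ and $L=O(\ln N)$.*

The proof adapts the reduction from Label Cover to linear equations in [21].

An instance of Label Cover is a bipartite graph with edge set $E$, labels $1,\dots,R$, and a map $\pi_e$ for each edge $e=(u,v)$. An edge is satisfied if $\pi_e$ sends the label of $u$ to the label of $v$. By the PCP theorem and parallel repetition [20], under the stated assumption satisfiable instances cannot be distinguished in polynomial time from those where at most a fraction $\eta=2^{-\ln^{1-\gamma/2}(\text{size})}$ can be satisfied. Random labels show that $\eta\ge1/R$ in the latter case.

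### 2.2.1. The equations

Put $D=7R^2$. For every right vertex $v$, edge $e=(u,v)$ and label $l'$, require

$$\sum_l\xi_{v,l}=D,\qquad\sum_{l:\ \pi_e(l)=l'}\xi_{u,l}=\xi_{v,l'}.$$

Introduce partial sums as new unknowns, and number all unknowns $\xi_1,\xi_2,\dots$. Each equation becomes at most $3R$ elementary equations. These have the form $\xi_p+\xi_r=\xi_q$ with distinct indices, or $\xi_p=\kappa$ with $\kappa\in\{0,D\}$. A satisfying labeling gives a solution with all unknowns in $\{0,D\}$.

Conversely, suppose the elementary equations hold within $1$, and put $S_v=\{l:|\xi_{v,l}|\ge1\}$. At a right vertex some $|\xi_{v,l'}|\ge(D-3R)/R\ge4R$. On each incident edge, some preimage of $l'$ then belongs to $S_u$.

Let $g$ be the mean of $|S_u|+|S_v|$ over the edges. At least half the edges have $|S_u||S_v|\le g^2$. Random labels from these lists satisfy a fraction at least $1/(2g^2)$ in expectation. In the unsatisfiable case this forces

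$$g\ge(2\eta)^{-1/2}.\tag{2.3}$$

### 2.2.2. The table

Consider a column with known cells $h(a_1,a_2,a_3)$ and distinct row coordinates $x_1,x_2,x_3$. The residual is parallel to the vector product $\mathbf 1\times x$, so the least error is

$$\frac{h^2\Delta^2}{S},\qquad\Delta=\det(\mathbf 1,x,a),\quad S=\sum_{i<k}(x_i-x_k)^2.\tag{2.4}$$

For the cells $(0,0,1)$ and $t=(x_2-x_1)/(x_3-x_1)$ this equals $t^2/(t^2+(t-1)^2+1)$. It is at least $1/6$ for $|t|\ge1$, and at least $1/14$ for $|t|\ge1/2$.

Give unknown $p$ the offset $c_p=4Dn_p$, where $n_p$ is the binary expansion of $p$ read in base three. These offsets are polynomially bounded and contain no three-term arithmetic progression.

The rows and their intended coordinates are:

- a row $p$ for every unknown, with coordinate $c_p+\xi_p$;
- a midpoint row for every equation $\xi_p+\xi_r=\xi_q$, with coordinate $(x_p+x_r)/2$;
- a row $\langle c\rangle$, with coordinate $c$, for each of the constants $0$, $1$, $c_p$, $c_p+1$ and $o=c_p+c_r-c_q$, and one more row $\langle F\rangle$.

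With $n$ the number of rows, put

$$\Theta=2R|E|,\quad h=3\Theta,\quad F=2nh\max_pc_p,\quad H=70F\Theta .$$

There are four kinds of columns.

1. For each constant $c\ne0,1$, including $F$, the cells $H(0,1,c)$ in rows $\langle0\rangle,\langle1\rangle,\langle c\rangle$. An equation $\xi_p=\kappa$ gives the same column with third row $p$ and $c=c_p+\kappa$.

2. For each equation $\xi_p+\xi_r=\xi_q$, two columns with cells $H(0,1,2)$. One uses the rows ($p$, midpoint, $r$), the other ($q$, midpoint, $\langle o\rangle$). The outer rows are listed in increasing order of their offsets $c_p,c_r$, respectively $c_q,o$.

3. For each row $i\ne\langle0\rangle,\langle F\rangle$, the cells $h(0,0,1)$ in rows $\langle0\rangle,i,\langle F\rangle$.

4. For each edge, each of its ends $v$ and each label $l$, the cells $(0,0,1)$ in rows $\langle c_p\rangle,p,\langle c_p+1\rangle$, where $p$ is the index of $\xi_{v,l}$.

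*Satisfiable case.* Use the intended coordinates. Columns of kinds 1 and 2 are fitted exactly with positive slope, since the outer offsets in kind 2 differ by at least $4D$. Kind 3 costs at most $1$ in total, with $y=h/F$ and $b=0$. A column of kind 4 is fitted exactly if $\xi_p=0$, and otherwise costs $1$ with $y=b=0$.

Thus $2|E|\le\Phi\le3|E|$. All entries are polynomially bounded, so $L=O(\ln N)$.

*Unsatisfiable case.* Suppose $\Phi<\Theta$. By continuity take all $x_i$ distinct, and normalize $x_{\langle0\rangle}=0$, $x_{\langle1\rangle}=1$.

Formula (2.4) for the constant $F$ gives $|x_{\langle F\rangle}-F|\le(1+|x_{\langle F\rangle}|)/35$, so $|x_{\langle F\rangle}|\le2F$. Since $h^2/6>\Theta$, kind 3 gives $|x_i|\le2F$ for all rows. Hence $\sqrt S\le7F$, and $|\Delta|\le1/10$ in all columns of kinds 1 and 2.

So the constants are reproduced within $1/10$, and the numbers $\xi_p=x_p-c_p$ satisfy the elementary equations within $1$. If $|\xi_p|\ge1$, its columns of kind 4 have $|t|\ge0.9/1.2>1/2$. By (2.3),

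$$\Phi\ge\frac{|E|\,g}{14}\ge\frac{|E|}{20\sqrt\eta}.$$

This bound also holds when $\Phi\ge\Theta$, because $\eta\ge1/R$. The two cases differ by a factor of at least $1/(60\sqrt\eta)$, and $N$ is polynomial in the size of the instance. ∎

# 3. The Model of Monotone Curves

## 3.1. Approximation by One Curve

**Theorem 4.** *For any pattern of gaps, a curve whose error is at most $O(\ln N\ln\ln N)$ times the minimum in its class is found in polynomial time, for each of the following classes:*

*(a) all $f_j$ are nondecreasing;*

*(b) all $f_j$ are odd and monotone, in directions not known in advance.*

*Any ratio attained for class (a) is also attained for the feedback arc set problem.*

Prescribed directions reduce to (a) by changing the signs of columns. Class (a) contains the competing lines of Theorem 3. Class (b) contains all lines through the origin, and here the bound does not involve $L$.

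## 3.2. Construction of the Curve

The construction uses the decomposition into level sets familiar from isotonic regression.

**(a)** Let $g_1<\dots<g_r$ be the distinct known values of column $j$. Replace each value of $f_j$ by the nearest $g_k$, taking the lower one in a tie. This preserves monotonicity and moves $z_{ij}$ by at most $|z_{ij}-a_{ij}|$ in a known cell. So $\Phi$ increases at most fourfold, and it suffices to consider such rounded curves.

Form a digraph whose vertices are the rows and the thresholds $(j,k)$, $1\le k<r$. For each known cell $a=a_{ij}$ and each $k$, draw one arc of weight

$$\big|(a-g_k)^2-(a-g_{k+1})^2\big|.\tag{3.1}$$

It runs from $(j,k)$ to $i$ if $a\ge g_{k+1}$, and from $i$ to $(j,k)$ otherwise. There are at most $2N$ vertices. Let $\beta=O(\ln N\ln\ln N)$ be the ratio of [22].

Also draw arcs $(j,k)\to(j,k+1)$, each heavier than $\beta$ times the total weight (3.1). A $\beta$-approximate order then keeps the thresholds of every column in their natural order.

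For such an order let $t_i$ be the position of row $i$ among the rows. Put $f_j(t_i)=g_l$ if exactly $l-1$ thresholds of column $j$ precede $i$, and join successive nodes by segments. Each $f_j$ is nondecreasing.

If $a_{ij}=g_h$, the backward arcs of this cell are those with $\min(h,l)\le k<\max(h,l)$. Their weights telescope to $(g_h-g_l)^2$. The total backward weight is therefore exactly $\Phi$.

Conversely, every rounded curve gives such an order: sort the rows by $t_i$ and insert the thresholds. The resulting ratio is $4\beta$.

**(b)** Apply (a) to the table $|a_{ij}|$, obtaining nonnegative nondecreasing functions $h_j$ and positions $\tau_i\in\{1,\dots,n\}$. Put $h_j(0)=0$ and extend $h_j$ as an odd function. With the signs of Section 1.3, output $t_i=\hat s_i\tau_i$ and $f_j=\hat s'_jh_j$.

For a competing curve of class (b), $|f_j(t_i)|$ is a nondecreasing function of $|t_i|$. Its nonzero entries have signs of the form $s_is'_j$. Hence (1.4) gives the ratio $8\beta+8\alpha$.

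**The converse.** Given a digraph, take one column per arc, with $0$ at the tail and $1$ at the head. Its least error is $0$ if the tail has the smaller parameter $t$, and $1/2$ otherwise. Breaking ties in $t$ does not increase the error, so the two problems coincide. ∎

Some restriction on the directions is necessary. With free directions and no symmetry, a column $(0,1,2)$ is fitted exactly if and only if its second row lies strictly between the other two. Deciding whether a system of such conditions is satisfiable is NP-complete [23], so no finite ratio is then attainable unless $\mathrm P=\mathrm{NP}$.

**Discussion**

For one factor, the local search of [1] can be replaced by constructions with global guarantees for every pattern of gaps. The iterations of [1, §1.1] can still be started from the output of Theorem 1. They do not increase $\Phi$, so the guarantee survives.

The results concern one factor and the error on the known cells. They do not bound the distance to hidden true values, the error of a greedy sum of several factors, or a smoothing penalty. For three linear factors, even deciding whether an exact fit exists is NP-hard [24]. No numerical experiments were made.

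Two questions remain open. One is the factor $\ln^2L$ between Theorems 1 and 2. The other is the best ratio for a line through the origin when $L$ is unrestricted, where Theorem 4 supplies only a curve.
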